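\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\KV}{KV}
\DeclareMathOperator{\TAut}{TAut}
\DeclareMathOperator{\tder}{tder}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ld}{ldet}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gn}{{(g,n+1)}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}
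\title{Higher genus Kashiwara-Vergne problems and determinants of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev, Kawazumi, Kuno and Naef proved that the Kashiwara-Vergne problem $\KV^\gn$ has a rational solution for all $g$ and $n$, and deduced the formality of the Goldman-Turaev Lie bialgebra. We give an elementary and self-contained proof. The second Kashiwara-Vergne equation prescribes the determinant of a matrix of Fox derivatives. In genus zero we realize this matrix by periods and compute its determinant by integration by parts. All handles are then attached at once by the identity $\det(1+UV)=\det(1+VU)$. No associators or Hodge theory are used, and the classical Kashiwara-Vergne theorem is proved along the way.
\end{abstract}

\maketitle

\section{The Goldman-Turaev Lie bialgebra and its expansions}

Consider a compact connected oriented surface $\Sigma$ of genus $g$ whose boundary consists of $n+1$ circles. Its fundamental group $\pi$, based at $*\in\partial\Sigma$, is free of rank $N=2g+n$. Take standard generators $(c_1,\dots,c_N)=(\alpha_1,\beta_1,\dots,\alpha_g,\beta_g,\gamma_1,\dots,\gamma_n)$. The loops $\gamma_j$ follow the orientation of $\partial\Sigma$, and
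\[
\gamma_0=\prod_{i=1}^g\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\prod_{j=1}^n\gamma_j
\]
runs against it along the circle through $*$. As in \cite{AKKN}, we use the \emph{adapted} framing: simple curves representing $\alpha_i,\beta_i,\gamma_j$ have rotation numbers $0,0,-1$.

Write $\tr$ for the projection of an algebra to its quotient by the (closed) span of commutators, and put $a\wedge b=a\otimes b-b\otimes a$. The Goldman bracket \cite{Go} and the Turaev cobracket \cite{Tu} on $\g=\tr(\Q\pi)$ are given on generic immersed loops by
\[
[\tr\gamma,\tr\beta]=\sum_{p\in\gamma\cap\beta}\sign(p)\tr(\gamma_p\beta_p),\qquad
\delta(\tr\gamma)=\sum_p\tr\gamma^1_p\wedge\tr\gamma^2_p+\rot(\gamma)\,1\wedge\tr\gamma .
\]
Here $\gamma_p$ is the loop $\gamma$ started at $p$. In the second sum, a double point $p$ cuts $\gamma$ into loops $\gamma_p^1,\gamma_p^2$ whose initial directions form a positive frame. The last term makes $\delta$ insensitive to kinks, so that one need not require $\rot(\gamma)=0$.

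Let $A$ be the Hopf algebra of non-commutative power series over $\Q$ in primitive generators $(w_1,\dots,w_N)=(x_1,y_1,\dots,x_g,y_g,z_1,\dots,z_n)$. Denote by $\Delta,S,\eps$ its coproduct, antipode and counit, by $I$ the kernel of $\eps$, and by $L\subset A$ the Lie algebra of Lie series. Besides its \emph{length}, a word has a \emph{degree}, with $\deg x_i=\deg y_i=1$ and $\deg z_j=2$. All maps are understood to be continuous, and all tensor products are completed.

The formula $\theta^{\exp}(c_k)=e^{w_k}$ identifies the completion of $\Q\pi$ with $A$, and the degree filtration of $A$ gives filtrations of $\Q\pi$ and $\g$. Both loop operations have filtration degree $-2$, so $\gr\g=\tr A$ is a Lie bialgebra.

\begin{definition}
Let $G$ be a filtered automorphism of $L$ with $\gr G=\mathrm{Id}$. The \emph{group-like expansion} $\theta=G\circ\theta^{\exp}$ is \emph{homomorphic} if it carries the bracket and cobracket of $\g$ to those of $\gr\g$. Equivalently, the two operations, transported to $\tr A$ by $\theta$, are homogeneous of degree $-2$.
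\end{definition}

\section{The Kashiwara-Vergne problem in terms of determinants}

The left $A$-module $I$ is free on the $w_k$, and the Fox derivatives are defined by $a=\eps(a)+\sum_k(\partial_ka)w_k$. On $L$ they obey $\partial_k[a,b]=a\partial_kb-b\partial_ka$, so they agree with the partial derivatives of \cite{AKKN}.

An element of the group $\TAut$ is a filtered automorphism $F$ of $L$ with $\gr F=\mathrm{Id}$, together with $F_1,\dots,F_n\in\exp L$ such that $F(z_j)=F_j^{-1}z_jF_j$. The product has $(FG)_j=F_jF(G_j)$. The Lie algebra $\tder$ of this group consists of derivations $u$ of positive degree, together with $u_j\in L$ such that $u(z_j)=[z_j,u_j]$. The divergence is
\[
\dv u=\sum_i\tr\big(\partial_{x_i}u(x_i)+\partial_{y_i}u(y_i)\big)+\sum_j\tr(z_j\partial_{z_j}u_j)
=\sum_k\tr\partial_ku(w_k)+\sum_j\tr u_j,
\]
and $j\colon\TAut\to\tr A$ is the cocycle, $j(FG)=j(F)+Fj(G)$, whose derivative at the identity is $\dv$. Call $F$ \emph{normalized} if no $F_j$ contains the monomial $z_j$; this is the choice of $F_j$ made in \cite{AKKN}. Put
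\[
\phi=\sum_i[x_i,y_i]+\sum_jz_j,\quad \xi=\log\theta^{\exp}(\gamma_0),\quad
r(s)=\log\frac{s}{e^s-1},\quad \mathbf r=\sum_i\tr\big(r(x_i)+r(y_i)\big).
\]

\begin{definition}[\cite{AKKN}]
A solution of $\KV^\gn$ is an element $F\in\TAut$ such that
\begin{gather*}
F(\phi)=\xi,\tag{KVI}\\
j(F)=\sum_j\tr h(z_j)-\tr h(\xi)-\mathbf r\quad\text{for some }h\in\Q[[s]].\tag{KVII}
\end{gather*}
\end{definition}

Our main goal is a new proof of the existence theorem \cite[Theorem 6]{AKKN}.

\begin{theorem}\label{thm:exist}
The problem $\KV^\gn$ has a normalized solution for all $g,n\ge0$.
\end{theorem}

We also prove the link with topology \cite[Theorem 5]{AKKN}, so that the existence of homomorphic expansions is established in full.

\begin{theorem}\label{thm:hom}
If $F$ solves $\KV^\gn$, then $F^{-1}\circ\theta^{\exp}$ is homomorphic. More precisely, for $F\in\TAut$ satisfying {\rm (KVI)}, this expansion is homomorphic if and only if
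\begin{equation}\label{eq:hj}
j(F)=\sum_j\tr h_j(z_j)-\tr h_0(\xi)-\mathbf r\quad\text{for some }h_0,\dots,h_n\in s\Q[[s]].
\end{equation}
If $F$ is normalized and $gn=0$, then \eqref{eq:hj} is equivalent to {\rm (KVII)}.
\end{theorem}

The converse was announced in \cite{AKKN} with all $h_j$ equal. For $g,n>0$ this is not literally correct (Remark \ref{rem:conv}), and the detailed account \cite{AKKN2} allows distinct series, as we do.

The proof of Theorem \ref{thm:exist} in \cite{AKKN,AKKN2} starts from the classical case $\KV^{(0,3)}$, which was solved by deformation quantization \cite{AM} and by Drinfeld associators \cite{AT,AET}. It then treats the torus following Enriquez's work on elliptic associators \cite{En}, and glues surfaces inductively. Other proofs use mixed Hodge theory \cite{Ha} or higher genus associators \cite{Ta2,Ta3}. Formality in genus zero also follows from the Kontsevich integral \cite{Mas,BD} and, most simply, from the Knizhnik-Zamolodchikov (KZ) equation \cite{AN}.

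The solution we construct is essentially a known one: it combines the KZ monodromy, as in \cite{AET,AN}, with the substitution of \cite{En,AKKN}. The simplification lies in the verification of (KVII), which becomes a direct evaluation of two determinants. The proof of Theorem \ref{thm:exist} ends in Section \ref{sec:handles} and relies on none of the cited results.

For an invertible matrix $X$ over $A$, or over $A\otimes A^{\rm op}$, define
\[
\ld X=\Tr\log\big(\eps(X)^{-1}X\big),\qquad\text{where }\Tr X=\sum_k\tr X_{kk}.
\]
It commutes with substitutions of series without constant term for the generators. For triangular $X$ it is the sum of the $\ld X_{kk}$. Let $E$ be the derivation multiplying each word by its length.

\begin{lemma}\label{lem:det}
{\rm (a)} $u(\ld X)=\Tr(X^{-1}u(X))$ for every derivation $u$.

{\rm (b)} $\ld(XY)=\ld X+\ld Y$.

{\rm (c)} $\ld(1+UV)=\ld(1+VU)$ for rectangular matrices $U,V$ such that $\eps(VU)=0$.
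\end{lemma}

\begin{proof}
Cyclicity of $\Tr$ gives $u\Tr\log(1+W)=\Tr((1+W)^{-1}u(W))$ whenever $W^m\to0$. This implies (a). It also shows that the two sides of (b) have the same image under $E$, and likewise for (c), since $\Tr(UV)^m=\Tr(VU)^m$. None of these expressions has a constant term.
\end{proof}

For a series $h$ we abbreviate $\mathbf h=\tr h(\phi)-\sum_j\tr h(z_j)$. It has no terms of length one.

\begin{proposition}\label{prop:J}
Let $F\in\TAut$, $G=F^{-1}$ and $\theta=G\circ\theta^{\exp}$. Put
\[
M=\big(\partial_l\theta(c_k)\big)_{k,l},\qquad J=\ld M+\sum_j\tr\big(\log G_j+r(z_j)\big).
\]
Then $J=-G(j(F)+\mathbf r)$. Hence the equations {\rm (KVI)} and {\rm (KVII)} together are equivalent to
\[
\theta(\gamma_0)=e^\phi,\qquad J=\mathbf h .
\]
If $g=0$, then $J=j(G)=\ld(1+\diag(z_k)K)$, where $K=(\partial_lG_k)_{k,l}$.
\end{proposition}

\begin{proof}
The matrix $\partial F=(\partial_lF(w_k))$ satisfies the chain rule $\partial(FG)=F(\partial G)\,\partial F$. So $\ld\partial F+\sum_j\tr\log F_j$ is a cocycle. Its derivative is $\dv$, so it equals $j(F)$. From $\theta(c_k)-1=G(e^{-r(w_k)})G(w_k)$ we get $\ld M=\ld\partial G-G\mathbf r-\sum_j\tr r(z_j)$. Thus $J=j(G)-G\mathbf r$, and $j(G)=-Gj(F)$. For $g=0$, the identity $G_kG(z_k)=z_kG_k$ gives $\diag(G_k)\,\partial G=1+\diag(z_k)K$.
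\end{proof}

\section{Solving $\KV^{(0,n+1)}$}

In this section $g=0$, and we first work over $\C$. Let $\tau=2\pi\sqrt{-1}$ and
\begin{equation}\label{eq:h}
h(s)=\sum_{q\ge1}\Big(\log\Big(1+\frac{s}{\tau q}\Big)-\frac{s}{\tau q}\Big)\in s^2\C[[s]].
\end{equation}
Euler's product for the sine gives
\begin{equation}\label{eq:even}
h(s)+h(-s)=\log\frac{\sinh(s/2)}{s/2}=-r(s)-\frac s2 .
\end{equation}

The next statement is a non-commutative version of the formula expressing a determinant of periods through Gamma functions, due to Varchenko (see \cite[Lecture 5]{Va}), Loeser and Sabbah \cite{LS}, and Saito and Terasoma \cite{ST}. The use of a difference equation and its asymptotics is borrowed from that theory. The difference equation for the Mellin transform of KZ is also studied in \cite{Mar}.

\begin{proposition}\label{prop:periods}
Over $\C$ there are $G\in\TAut$ and $C\in\exp L$ such that $G(\xi)=C\phi C^{-1}$ and $j(G)=\mathbf h$, with $h$ given by \eqref{eq:h}.
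\end{proposition}

\begin{proof}
\emph{Monodromy.} Take distinct points $p_1,\dots,p_n$ in counterclockwise order on the unit circle. Let $\ell_k$ be the loop which goes from $0$ along the radius, turns counterclockwise around $p_k$, and comes back. Put $a_k=z_k/\tau$, and let $Y(t)$ be the multivalued solution of
\[
Y'=Y\sum_l\frac{a_l}{t-p_l},\qquad Y(0)=1.
\]
Near the segment $[0,p_k]$, the problem
\[
H_k'=\frac{[H_k,a_k]}{t-p_k}+H_k\sum_{l\ne k}\frac{a_l}{t-p_l},\qquad H_k(p_k)=1
\]
has a unique holomorphic solution, found by integrating from $p_k$ one length at a time. It is group-like, because $\Delta H_k$ and $H_k\otimes H_k$ solve the same problem of this type. Differentiation shows that
\begin{equation}\label{eq:local}
Y=G_k^{-1}(1-t/p_k)^{a_k}H_k(t),\qquad G_k=H_k(0).
\end{equation}
The $G_k$ define $G\in\TAut$, and continuation along $\ell_k$ multiplies $Y$ on the left by $G_k^{-1}e^{z_k}G_k=\theta(\gamma_k)$. The same argument in the coordinate $1/t$ gives $Y=Ct^{\phi/\tau}H_\infty(t)$ near infinity, with $C$ group-like. Since $\ell_1\cdots\ell_n$ is homotopic to a large circle, $\theta(\gamma_0)=Ce^\phi C^{-1}$ for a suitable branch. This is the first claim.

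\emph{Recursion.} For $m\ge0$ consider the matrix of periods
\[
(M_m)_{kl}=\frac1\tau\int_{\ell_k}\frac{t^m\,Y\,dt}{t-p_l}.
\]
As $\theta(\gamma_k)-1=\int_{\ell_k}dY=\sum_l(M_0)_{kl}z_l$, the matrix $M_0$ is the matrix $M$ of Proposition \ref{prop:J}. For $m\ge1$ the function $t^mY$ vanishes at both ends of $\ell_k$, so integration by parts yields
\[
(M_m)_{kl}-p_l(M_{m-1})_{kl}=\frac1\tau\int_{\ell_k}t^{m-1}Y\,dt=-\frac1m\sum_i(M_m)_{ki}\,a_i .
\]
In other words $M_{m-1}P=M_m(1+B/m)$, where $P=\diag(p_k)$ and $B$ is the column $(a_i)$ times the row $(1,\dots,1)$. Since $\sum_ia_i=\phi/\tau$, Lemma \ref{lem:det} gives
\begin{equation}\label{eq:rec}
\ld M=\ld M_m+\sum_{q=1}^m\tr\log\Big(1+\frac{\phi}{\tau q}\Big).
\end{equation}
For a single pole, the same recursion reads
\[
b_m(z_k):=\frac1\tau\int_{\ell_k}\frac{(t/p_k)^m(1-t/p_k)^{a_k}\,dt}{t-p_k}
=e^{-r(z_k)}\prod_{q=1}^m\Big(1+\frac{z_k}{\tau q}\Big)^{-1}.
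\]
In particular, each coefficient of $b_m$ grows at most like a power of $\log m$.

\emph{Limit.} By \eqref{eq:local}, the $(k,l)$ entry of $P^{-m}M_m-\diag(G_k^{-1}b_m(z_k))$ is
\[
\frac1\tau\int_{\ell_k}(t/p_k)^m\,G_k^{-1}(1-t/p_k)^{a_k}\Big(\frac{H_k(t)}{t-p_l}-\frac{\delta_{kl}}{t-p_k}\Big)dt .
\]
The last factor is holomorphic near $[0,p_k]$. So each coefficient of the integrand has only a logarithmic singularity at $p_k$, and the contour can be collapsed onto the segment. By the Cauchy-Schwarz inequality, each coefficient of the integral is at most
\[
\mathrm{const}\cdot\int_0^1s^m\big(1+|\log(1-s)|\big)^d\,ds=O(m^{-1/2})
\]
for some $d$. Both $P^{-m}M_m$ and the diagonal matrix have constant term $1$. On such matrices each coefficient of $\ld$ is a polynomial in the coefficients of the entries. Hence, coefficientwise,
\[
\ld M_m=-\sum_k\tr\Big(\log G_k+r(z_k)+\sum_{q=1}^m\log\Big(1+\frac{z_k}{\tau q}\Big)\Big)+o(1).
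\]
Insert this into \eqref{eq:rec} and let $m\to\infty$. We obtain $J=\mathbf h$, and $J=j(G)$.
\end{proof}

We now adjust the linear terms and descend to $\Q$. For the descent we use the infinitesimal form of the equations, which is linear; compare \cite[Section 5]{AT}.

\begin{proposition}\label{prop:rational}
Let $\kappa$ be a rational $n\times n$ matrix with zero diagonal and $\kappa_{kl}-\kappa_{lk}=\frac12$ for $k>l$. Over $\Q$ there are $G\in\TAut$ and $h\in s^2\Q[[s]]$ satisfying \eqref{eq:even} and
\begin{equation}\label{eq:g0}
G(\xi)=\phi,\qquad j(G)=\mathbf h,\qquad \log G_k\equiv\sum_l\kappa_{kl}z_l \pmod{I^2}.
\end{equation}
\end{proposition}

\begin{proof}
Take $G,C,h$ from Proposition \ref{prop:periods}. Consider $v\in\tder$ of two kinds: $v_k=\log C$ for all $k$, or $v_k=\sum_ls_{kl}z_l$ with $s_{kl}=s_{lk}$. In the first case $e^v(a)=C^{-1}aC$ and $\dv v=\tr\log C$. In the second case $e^v(\phi)=\phi$ and $\dv v=\sum_ks_{kk}\tr z_k$. In both cases $e^v$ fixes $\mathbf h$ and the $\tr z_k$, and $\dv v$ has length one. So replacing $G$ by $e^vG$ changes $j(G)$ only in length one.

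A replacement of the first kind gives $G(\xi)=\phi$. In length two, this equation says that the matrix $\eps(K)$ of linear coefficients of the $G_k$ has the same antisymmetric part as $\kappa$. A replacement of the second kind adds $(s_{kl})$ to $\eps(K)$, so we can arrange $\eps(K)=\kappa$. The part of length one of $j(G)=\ld(1+\diag(z_k)K)$ is then $\sum_k\kappa_{kk}\tr z_k=0$. Thus \eqref{eq:g0} holds over $\C$.

For any $G\in\TAut$, let $G^\lambda$ be obtained by substituting $\lambda z_l$ for $z_l$ in all $G_k$, and put $u=\frac{d}{d\lambda}\big|_{\lambda=1}G^{-1}G^\lambda\in\tder$. Then
\[
u_k=G^{-1}(G_k^{-1}EG_k),\qquad E+u=G^{-1}EG,\qquad \dv u=G^{-1}Ej(G).
\]
The part of length $d$ of $u_k$ is $d$ times that of $\log G_k$, plus an expression in shorter parts. So $G\mapsto u$ is a bijection $\TAut\to\tder$, both over $\C$ and over $\Q$. Since $G(\xi)=\phi$ is equivalent to $EG(\xi)=G(\xi)$, the conditions \eqref{eq:g0} are equivalent to
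\[
(E+u)\xi=\xi,\qquad \dv u=\tr\xi h'(\xi)-\sum_k\tr z_kh'(z_k),\qquad u_k\equiv\sum_l\kappa_{kl}z_l\pmod{I^2}.
\]
Together with \eqref{eq:even}, these are inhomogeneous linear equations for $(u,h)$ with rational coefficients. Apply a $\Q$-linear projection $\C\to\Q$ to the coefficients of the complex solution.
\end{proof}

\section{Attaching the handles}\label{sec:handles}

A commutator is a product of two factors, $\alpha\beta\alpha^{-1}$ and $\beta^{-1}$. We treat each factor as a boundary loop of a surface of genus zero.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Put $v_i=\frac{\ad x_i}{e^{\ad x_i}-1}(y_i)$ and define $\zeta_1,\dots,\zeta_N\in L$ by
\[
\zeta_{2i-1}=e^{x_i}v_ie^{-x_i},\qquad \zeta_{2i}=-v_i,\qquad \zeta_{2g+j}=z_j .
\]
Then $\sum_k\zeta_k=\phi$. Let $\kappa_{kl}=\frac12$ for $k>l$ and $\kappa_{kl}=0$ for $k\le l$, except that $\kappa_{2i,2i-1}=-\kappa_{2i-1,2i}=\frac14$ for $i\le g$. Apply Proposition \ref{prop:rational} with $N$ generators, and substitute the $\zeta_k$ for them. By Proposition \ref{prop:J}, we obtain $C_k\in\exp L$ and a matrix $K$ over $A$ with $C_k-1=\sum_lK_{kl}\zeta_l$ and
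\begin{equation}\label{eq:sub}
\prod_kC_k^{-1}e^{\zeta_k}C_k=e^\phi,\qquad
\ld(1+\diag(\zeta_k)K)=\tr h(\phi)-\sum_k\tr h(\zeta_k).
\end{equation}
Modulo $I^2$ we have $\log C_{2i-1}\equiv\log C_{2i}\equiv\frac14y_i$ and $\log C_{2g+j}\equiv\frac12\sum_{l<j}z_l$. Define
\[
\theta(\alpha_i)=C_{2i-1}^{-1}e^{x_i}C_{2i},\qquad
\theta(\beta_i)=C_{2i}^{-1}e^{v_i}C_{2i},\qquad
\theta(\gamma_j)=C_{2g+j}^{-1}e^{z_j}C_{2g+j}.
\]
Then $\theta(c_k)\equiv1+w_k$ modulo $I^2$, so $\theta=G\circ\theta^{\exp}$ with $G\in\TAut$ and $G_j=C_{2g+j}$. The element $G$ is normalized and acts trivially on $I/I^2$, and so the same holds for $F=G^{-1}$. The first equation in \eqref{eq:sub} says that $\theta(\gamma_0)=e^\phi$. It remains to show that $J=\mathbf h$.

Let $b$ be the column $(e^{x_1}-1,v_1,\dots,e^{x_g}-1,v_g,z_1,\dots,z_n)$. The definitions can be rewritten as equalities of columns
\[
\theta(c)-1=D(b+XK\zeta),\qquad \zeta=Tb,\qquad b=Qw .
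\]
Here $D,X,T,Q$ are block diagonal. Their blocks for the $i$-th handle are, in this order,
\[
\begin{pmatrix}C_{2i-1}^{-1}&0\\0&C_{2i}^{-1}e^{-r(v_i)}\end{pmatrix},\quad
\begin{pmatrix}-1&e^{x_i}\\0&v_i\end{pmatrix},\quad
\begin{pmatrix}-\zeta_{2i-1}&e^{x_i}\\0&-1\end{pmatrix},\quad
\begin{pmatrix}e^{-r(x_i)}&0\\ \partial_{x_i}v_i&e^{r(x_i)}\end{pmatrix},
\]
and their entries for $\gamma_j$ are $C_{2g+j}^{-1}e^{-r(z_j)}$, $z_j$, $1$, $1$. Thus $M=D(1+XKT)Q$. We have $\ld Q=0$ and
\[
\ld D=-\sum_i\tr\big(r(v_i)+\tfrac12y_i\big)-\sum_j\tr\big(\log G_j+r(z_j)\big).
\]
Multiplying the blocks shows that $TX=\diag(\zeta_k)$. So Lemma \ref{lem:det}(c), \eqref{eq:sub} and \eqref{eq:even} give
\[
\ld(1+XKT)=\ld(1+\diag(\zeta_k)K)=\mathbf h+\sum_i\tr\big(r(v_i)+\tfrac12v_i\big).
\]
Since $\tr v_i=\tr y_i$, adding the last two formulas yields $J=\mathbf h$.
\end{proof}

\section{From solutions to homomorphic expansions}

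We turn to Theorem \ref{thm:hom}. The idea of writing the cobracket as a divergence is due to \cite{AKKN2}. Fix $F$ satisfying (KVI), keep the notation of Proposition \ref{prop:J}, and regard $\pi$ as a subgroup of $\exp L$ by means of $\theta$. Thus $\gamma_0=e^\phi$.

Let $\Omega$ be the free $A$-bimodule on symbols $dw_k$, with its derivation $d\colon A\to\Omega$. The algebra $A$ acts on bimodules through $\tilde\Delta=(1\otimes S)\Delta\colon A\to A\otimes A^{\rm op}$; denote this action by $\ad$. In Sweedler's notation, $a\mapsto da'\,S(a'')$ is an $A$-linear map $I\to(\Omega,\ad)$. Hence
\begin{equation}\label{eq:MC}
d\gamma\,\gamma^{-1}=\sum_k\ad(\partial_k\gamma)\,dw_k\qquad(\gamma\in\pi),
\end{equation}
and the same holds with any derivation of $A$ in place of $d$. The cyclic derivative $D_k\tr a$ is the image of $da$ under $b\,dw_l\,b'\mapsto\delta_{kl}\,b'b$. By \eqref{eq:MC}, $D_k\tr\gamma=\ad(S\partial_k\gamma)\gamma$. For $a\in\tr A$ define a derivation $\sigma_a$ of $A$ by
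\[
\sigma_a(x_i)=-D_{y_i}a,\qquad\sigma_a(y_i)=D_{x_i}a,\qquad\sigma_a(z_j)=[z_j,D_{z_j}a].
\]
We have $\sigma_a(\phi)=\sum_k[w_k,D_ka]=0$. The pairing $\sigma_a(b)=\sum_k\tr(\sigma_a(w_k)D_kb)$ on $\tr A$ is antisymmetric and homogeneous of degree $-2$.

The following lemma is known from work of Kawazumi and Kuno \cite{KK} and Massuyeau and Turaev \cite{MT}. The proof is a version of the argument in \cite{MT}.

\begin{lemma}\label{lem:goldman}
For $\gamma,\beta\in\pi$ one has $\sigma_{\tr\gamma}(\beta)=\sum_{p\in\gamma\cap\beta}\sign(p)\,\beta_{*p}\gamma_p\beta_{p*}$, where $\beta_{*p}$ and $\beta_{p*}$ are the parts of $\beta$ before and after $p$. In particular, $[a,b]=\sigma_a(b)$.
\end{lemma}

\begin{proof}
Like Goldman's sum, the right hand side is invariant under free homotopy of $\gamma$. Base $\gamma$ at a boundary point $\bullet$ just after $*$ in the direction of $\gamma_0$, and identify the base points along the boundary. Put $\lambda(\beta-1)=\sum_p\sign(p)\beta_{*p}(\gamma_{\bullet p})^{-1}$. This counts intersections in the universal cover, so it depends only on $\beta\in\pi$. It satisfies $\lambda(\beta\beta'-1)=\lambda(\beta-1)+\beta\lambda(\beta'-1)$. As $I$ is free on the $c_k-1$, it extends to a left $A$-linear map $\lambda\colon I\to A$. The sum in the lemma equals $(\ad(\lambda(\beta-1))\gamma)\beta$. By \eqref{eq:MC}, it suffices to show that $\ad(\lambda(w_k))\gamma=\sigma_{\tr\gamma}(w_k)$.

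The loop $\gamma_j$ meets $\gamma$ only on its way to the boundary and back, so $\lambda(\gamma_j-1)\in(\gamma_j-1)A$. Since $\gamma_j-1=G_j^{-1}e^{-r(z_j)}z_jG_j$, this gives $\lambda(z_jG_j)\in z_jA$, and hence $\lambda(z_j)\in z_jA$. The loop $\gamma_0$ meets $\gamma$ only near its two ends, so $\lambda(\gamma_0-1)=1-\gamma^{-1}$ and $\lambda(\phi)=e^{r(\phi)}(1-\gamma^{-1})$.

Write $e^{r(s)}=1+sf(s)$ and put $\lambda'(a)=\lambda(a)-af(\phi)(1-\gamma^{-1})$. Then $\ad(\lambda'(a))\gamma=\ad(\lambda(a))\gamma$, we still have $\lambda'(z_j)\in z_jA$, and
\[
\sum_i\big(x_i\lambda'(y_i)-y_i\lambda'(x_i)\big)+\sum_j\lambda'(z_j)=\lambda'(\phi)=1-\gamma^{-1}=\sum_kw_k\,S\partial_k\gamma .
\]
Comparing first letters gives $\lambda'(y_i)=S\partial_{x_i}\gamma$, $\lambda'(x_i)=-S\partial_{y_i}\gamma$ and $\lambda'(z_j)=z_jS\partial_{z_j}\gamma$, as required.
\end{proof}

A derivation $u$ of $A$ acts on $\Omega$ by the Leibniz rule and $u(da)=d(ua)$. Given a basis $e$ of $\Omega$ over $A\otimes A^{\rm op}$, write $u(e)=Ue$ and put $\Div_e(u)=\Tr U\in\tr A\otimes\tr A$; compare \cite{Ta1}. Passing to a basis $Xe$ replaces $U$ by $(u(X)+XU)X^{-1}$. For the basis $\omega_c=dc\,c^{-1}$, where $c$ runs over the $c_k$, formula \eqref{eq:MC} and Lemma \ref{lem:det}(a) therefore give
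\begin{equation}\label{eq:change}
\Div_\omega(u)=\Div_{dw}(u)+u(\tilde\Delta\ld M).
\end{equation}

Let $\nu$ be the derivation of $A$ with $\nu(\log\alpha_i)=\nu(\log\beta_i)=0$ and $\nu(\log\gamma_j)=1$. We prove the divergence formula of \cite{AKKN2} by a count in the style of Fock and Rosly \cite{FR}; see also \cite{ANPS}.

\begin{lemma}\label{lem:turaev}
$\delta(a)=\Div_\omega(\sigma_a)+\nu(a)\wedge1$.
\end{lemma}

\begin{proof}
Present $\Sigma$ as the upper half-plane, with $*$ at infinity, and $N$ bands attached along disjoint real intervals, which we call feet. The generator $c$ leaves the half-plane through a foot $c^-$ and returns through a foot $c^+$. From right to left, the feet are
\[
\alpha_1^-,\beta_1^+,\alpha_1^+,\beta_1^-,\ \dots,\ \alpha_g^-,\beta_g^+,\alpha_g^+,\beta_g^-,\ \gamma_1^-,\gamma_1^+,\ \dots,\ \gamma_n^-,\gamma_n^+ .
\]
It suffices to treat $a=\tr\gamma$ with $1\neq\gamma\in\pi$. Draw $\gamma$ as parallel strands in the bands, joined by semicircles on which the framing is constant. For an end $p$ of a semicircle, put $e_p=1$ if $\gamma$ leaves the half-plane at $p$, and $e_p=-1$ otherwise. Let $\gamma_{pq}\in\pi$ be the word read along $\gamma$ from $p$ to $q$, and let $s(p,q)=\frac12\operatorname{sgn}(q-p)$.

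The intersection number of a semicircle with the vertical ray descending to $q$ is the sum of $e_ps(p,q)$ over its two ends $p$. A semicircle is homotopic to a union of two such rays. A generator $c$ consists of two rays and a strand, with ends $q\in c^-$ and $q'\in c^+$. Therefore
\begin{gather*}
\delta(a)=W+\rho(\gamma)\,1\wedge a,\qquad W=\sum_{p\ne q}e_pe_q\,s(p,q)\tr\gamma_{pq}\otimes\tr\gamma_{qp},\\
\sigma_a(c)=X_qc-cX_{q'},\qquad X_q=\sum_pe_p\,s(p,q)\gamma_p .
\end{gather*}
Here $\rho(\gamma)$ is the rotation of $\gamma$ inside the bands. The rotation $-s(p,q)$ of a semicircle from $p$ to $q$ is already counted in $W$, by the terms $(p,q)$ and $(q,p)$. A band reverses the order of its strands. So in both formulas, the terms with $p,q$ on one foot cancel the corresponding terms on the other foot. We may thus redefine $s(p,q)=0$ for such pairs. Then $s$ and $X$ depend only on the feet, and
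\[
\sigma_a(\omega_c)=dX_{c^-}-c\,dX_{c^+}\,c^{-1}+[X_{c^-},\omega_c].
\]

A strand of $\gamma$ with ends $q\in c^-$ and $q'\in c^+$ contributes one term to $d\gamma_p$. It can be written as $e_q\gamma_{pq}\,\omega_c\,\gamma_{qp}$ if $p\ne q$, and as $-e_{q'}\gamma_{pq'}c^{-1}\omega_c\,c\,\gamma_{q'p}$ if $p\ne q'$. Hence the first two summands above contribute to $\Div_\omega(\sigma_a)$ exactly the terms of $W$ whose second point lies on $c^-$ or $c^+$. The third contributes $-\eps(X_{c^-})\,1\wedge a$. We get
\[
\delta(a)-\Div_\omega(\sigma_a)=\chi(\gamma)\,1\wedge a,\qquad \chi(\gamma)=\rho(\gamma)+\sum_c\sum_pe_p\,s(p,c^-).
\]
The function $\chi$ is a signed sum over strands, so it is a homomorphism $\pi\to\Q$. No foot with superscript $-$ lies between $c^-$ and $c^+$, so $\chi(c)=\rho(c)-s(c^+,c^-)=\rot(c)$ for each generator $c$. For the adapted framing, this means $\chi(\gamma)\gamma=-\nu(\gamma)$.
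\end{proof}

The last lemma is needed only for the converse. It describes the center of the graded Lie algebra, which was found in \cite{CBEG,AKKN2}.

\begin{lemma}\label{lem:center}
If $b\in\tr I$ and $\sigma_b$ kills all cyclic words of length at least two, then $b=\tr h_0(\phi)-\sum_j\tr h_j(z_j)$ for some $h_0,\dots,h_n\in s\Q[[s]]$.
\end{lemma}

\begin{proof}
We first show that any derivation $u$ killing these cyclic words is inner. We may assume that $u$ is homogeneous for the length. Put $x=w_1$. Modulo $[x,A]$, the polynomial $u(x)$ is a combination of words $x^iv$, where $v$ neither begins nor ends with $x$. For large $m$ the cyclic words $\tr(x^{m+i}v)$ are distinct, while $\tr(x^mu(x))=0$. So $u(x)\in[x,A]$, and after subtracting an inner derivation we have $u(x)=0$.

Now apply $u$ to $\tr(x^{m_1}yx^{m_2}y'x^{m_3}y'')$, where $y,y',y''$ are any generators other than $x$ and $m_1\gg m_2\gg m_3\gg0$. A monomial of $u(y)$ not of the form $x^iyx^j$ would produce a cyclic word occurring only once. So $u(y)=\sum f_{ij}x^iyx^j$, and the polynomials $f_y(s,t)=\sum f_{ij}s^it^j$ satisfy
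\[
f_y(s_1,s_2)+f_{y'}(s_2,s_3)+f_{y''}(s_3,s_1)=0 .
\]
Hence $f_y=f$ is independent of $y$, and $f(s,t)=f(s,0)-f(t,0)$. That is, $u=[f(x,0),\,\cdot\,]$.

Thus $\sigma_b=[\,\cdot\,,e]$ for some $e$, which commutes with $\phi$. The centralizer of $\phi$ is $\Q[[\phi]]$. Indeed, the lexicographically leading word of an element of the centralizer of fixed degree commutes with that of $\phi$, so it is a power of it and can be cancelled by a multiple of a power of $\phi$. The same applies to $z_j$. Write $e=h_0'(\phi)$. The definition of $\sigma$ gives $\sigma_{\tr h_0(\phi)}=[\,\cdot\,,e]$, so $b'=b-\tr h_0(\phi)$ has $\sigma_{b'}=0$. This means $D_{x_i}b'=D_{y_i}b'=0$ and $D_{z_j}b'\in\Q[[z_j]]$. The identity $Eb'=\sum_k\tr(w_kD_kb')$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
The bracket is homogeneous by Lemma \ref{lem:goldman}. For the cobracket, we first compute $\nu$. It kills $[L,L]$, so it restricts to a linear form on the span of the $w_k$. Let $\bar x_i,\bar y_i,\bar g_j$ be the parts of length one of $\log\alpha_i,\log\beta_i,\log G_j$. In length two, the equation $\log\gamma_0=\phi$ reads
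\[
\sum_i[\bar x_i,\bar y_i]+\sum_j[z_j,\bar g_j]+\frac12\sum_{j<l}[z_j,z_l]=\sum_i[x_i,y_i].
\]
Apply $\nu$ to the first letters, using $\nu(\bar x_i)=\nu(\bar y_i)=0$ and $\nu(z_j)=1$. Modulo the span of the $z_j$, we get $\sum_j\bar g_j\equiv\sum_i(\nu(x_i)y_i-\nu(y_i)x_i)$. Therefore $\nu=\nu_0-\sigma_\ell$, where $\ell=\sum_j\tr\log G_j$ and the derivation $\nu_0$ sends $x_i,y_i$ to $0$ and $z_j$ to $1$. It follows that $\nu(a)\wedge1=\nu_0(a)\wedge1+\sigma_a(\tilde\Delta\ell)$.

Each $\sigma_a$ kills $\tr\phi^m$ and $\tr z_j^m$. So it kills $\tilde\Delta\tr f(\phi)$ and $\tilde\Delta\tr f(z_j)$ for every series $f$. Lemma \ref{lem:turaev} and \eqref{eq:change} now give
\[
\delta(a)=\Div_{dw}(\sigma_a)+\nu_0(a)\wedge1+\sigma_a(\tilde\Delta J).
\]
As operators in $a$, the first two terms are homogeneous of degree $-2$, and the third has only components of higher degree. So $\theta$ is homomorphic if and only if $\sigma_a(\tilde\Delta J)=0$ for all $a$.

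By Proposition \ref{prop:J}, equation \eqref{eq:hj} says that $J=\tr h_0(\phi)-\sum_j\tr h_j(z_j)$, which implies this vanishing. Conversely, assume the vanishing, and let $a$ be a cyclic word of length at least two. Then $\sigma_a(A)\subset I$, so applying $1\otimes\eps$ gives $0=\sigma_a(J)=-\sigma_J(a)$. Lemma \ref{lem:center} yields \eqref{eq:hj}.

For $n=0$, equations \eqref{eq:hj} and (KVII) coincide. For $g=0$ and $F$ normalized, set $z_k=0$ for all $k\ne j$. Then $G_j$ becomes $1$ and $J=\ld(1+\diag(z_k)K)$ becomes $0$. So $h_j=h_0$.
\end{proof}

\begin{remark}\label{rem:conv}
Let $g,n>0$, let $G$ be as in Section \ref{sec:handles}, and let $v=[\,\cdot\,,\phi]$ with $v_j=\phi-z_j$. The inverse of $e^vG$ is normalized and satisfies (KVI). Its expansion is conjugate to $\theta$, hence homomorphic. But $J$ changes by $\dv v=-2g\sum_j\tr z_j$, so (KVII) fails. Thus the series in \eqref{eq:hj} must be allowed to differ, at least in their linear terms. We do not decide whether their higher terms can differ.
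\end{remark}

\end{document}
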